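# Spatial Growth of Correlation Times for the KPZ Description of 1D Phase Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the stochastic Burgers (KPZ) equation on an interval of length $L$ with $u=0$ at both ends, we prove that the integral correlation time at distance $d$ from the nearest wall lies between two constant multiples of $d^{1/2}$, uniformly in $L$. The root-mean-square correlation time also varies across the whole system. In this long-wavelength model of phase turbulence, correlation times therefore never become homogeneous, although the equal-time statistics are exactly homogeneous.

---

How far from a wall must a probe be placed before its time series stops depending on position? For equal-time averages of a chaotic field, a few correlation lengths often suffice. For quantities that compare different times the answer can be very different, since fluctuations of a conserved field disappear only by reaching a boundary.

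Zaleski and Lallemand [1] and Pumir [2] found that equal-time averages of the Kuramoto-Sivashinsky (KS) equation with rigid boundaries vary only near the walls. Egolf and Greenside [3] then observed numerically, at size $L=100$, that the correlation time varies strongly in the interior. They suggested that such variation survives in large systems. They also noted that the long-wavelength dynamics is believed to obey the Kardar-Parisi-Zhang (KPZ) equation [4], a belief that later simulations support [5].

Much has since been learned about the KPZ equation. On the infinite line, its wandering exponent is proved [6] and its stationary correlation function is known [7]. With walls, Gu and Tao [8] obtained fluctuation exponents on a half-line, and Contreras Hip, Das and Zitridis [9] obtained the height variance on an interval for $t\gtrsim L^{3/2}$. Prolhac [10] and Liao, Yang and Zhang [11] described the limiting height process on an interval. These results with walls concern heights. To our knowledge, none determines how the correlation time of the slope depends on position.

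In this Letter, we determine that dependence up to constant factors. Consider
$$
h_t=\tfrac12h_{yy}+\tfrac12h_y^2+\xi,\qquad 0\le y\le L, \tag{1}
$$
where $\xi$ is space-time white noise and the slope $u=h_y$ vanishes at both walls. In the stationary state, $u$ is spatial white noise. Fix a smooth window $\phi\ge0$ of integral one, supported in $[-1,1]$. A probe at $x$ records $U(t)=U[h(t)]=\int\phi(y-x)u(t,y)\,dy$. Its correlation function $C(t;x)=\mathbb E\,U(t)U(0)$ defines
$$
\tau_{\rm int}(x)=\frac{\int_0^\infty C\,dt}{C(0;x)},\qquad
\tau_{\rm rms}(x)^2=\frac{\int_0^\infty t^2C\,dt}{\int_0^\infty C\,dt}. \tag{2}
$$
We write $\lesssim$ for inequalities whose constants do not depend on $L$, $x$ or $t$.

**Theorem.** *Let $d=\min(x,L-x)$ exceed a constant $d_0$, and let $1/3<\theta<2/3$. Then for all $t>0$,*
$$
0\le C(t;x)\lesssim t^{-2/3}\,(1+t/d^{3/2})^{-\theta}\,(1+t/L^{3/2})^{-4}, \tag{3}
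$$
*and*
$$
d^{1/2}\lesssim\tau_{\rm int}(x)\lesssim d^{1/2}, \tag{4}
$$
$$
d^{3/2}\lesssim\tau_{\rm rms}(x)\lesssim L^{3/2}(d/L)^{(3\theta-1)/4}. \tag{5}
$$

Since $C$ never crosses zero, the times (2) correspond to two of the estimators used in Ref. [3]. Both are much larger at the center than at $x=\epsilon L$ for small fixed $\epsilon$, however large $L$ is. No boundary layer of finite width contains the variation. The exponent in (4) is a nonlinear effect: the linearized equation gives a time proportional to $x(L-x)/L$.

We note that the theorem concerns Eq. (1). Its reduction from the deterministic KS equation is unproved, and a rigid KS boundary may correspond to a nonzero effective wall value of $u$, which we do not treat. Nor do we explain the individual peaks seen at $L=100$.

We use the Hopf-Cole solution $h=\log Z$, where $Z$ solves the Itô equation $Z_t=\frac12Z_{yy}+Z\xi$. Wall values $u(0)=\alpha$ and $u(L)=\beta$ mean that $Z_y=(\alpha-\frac12)Z$ at $0$ and $Z_y=(\beta+\frac12)Z$ at $L$. We quote three facts.

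(a) $Z$ is given by a positive kernel that composes in time, is independent over disjoint time intervals, and has a law symmetric in its two spatial arguments. The moments of $\log Z$ are finite, and they remain so at interior points if a wall is made absorbing [12,13].

(b) For $\alpha=\beta=m$, Brownian motion with drift $m$ is stationary up to height shifts [14]. For $m=0$, the stationary process $u(-t)$ has the law of $-u(t)$ [15].

(c) On $[0,\ell]$ with $\alpha=0$ and $\beta=-v<0$, a stationary profile is $B_1+B_2$. Here $B_1,B_2$ are independent Brownian motions of variance $1/2$ per unit length, reweighted by $\mathcal A^{-v}$, where $\mathcal A=\int_0^\ell e^{2B_2(\ell)-2B_2(y)}dy$ [16,17]. The normalization is [16,18]
$$
\Psi_v(\ell)=\mathbb E\,\mathcal A^{-v}=\frac{2}{\pi\Gamma(v)}\int_0^\infty\cosh(\pi k)\,|\Gamma(v+ik)|^2e^{-k^2\ell}\,dk. \tag{6}
$$

Since $|\Gamma(v+ik)|$ decreases with $k$, dropping that factor can only increase the mean of $k^2$ in (6). Hence, for $\ell\ge1$ and all $v>0$,
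$$
-\frac{\Psi_v'(\ell)}{\Psi_v(\ell)}\le\frac1{2\ell}+\frac{\pi^2}{4\ell^2}. \tag{7}
$$
Equation (6) also gives $\Psi_1(\ell)\lesssim\ell^{-1/2}$.

Two further tools are classical when the noise is smoothed in space, and the inequalities we draw from them survive removal of the smoothing. The first is the Feynman-Kac formula, which writes $Z(t,y)$ as a sum over reflected Brownian paths running backward from $(t,y)$. Suppose a path ends at $X$ after being pushed by total amounts $N_0$ and $N_L$ at the walls. Its weight is
$$
\exp\big[h(0,X)+(\tfrac12-\alpha)N_0+(\tfrac12+\beta)N_L\big]
$$
times a factor from the noise. We write $P_y$ and $\langle\cdot\rangle_y$ for probabilities and averages with the normalized weights, and $\Pr$ and $\mathbb E$ for those over noise and initial data.

The second tool we call *ordering*. Let $Z_1,Z_2\ge0$ share the same noise, with $\alpha_1\le\alpha_2$ and $\beta_1\le\beta_2$. Allow $Z_1$ a nonnegative source at the left wall and $Z_2$ one at the right wall. If $w=Z_2/Z_1$ is nondecreasing in $y$ at one time, it remains so. Indeed, $w_t=\frac12w_{yy}+(\log Z_1)_yw_y$ with $w_y\ge0$ at both walls, and the maximum principle applies to $w_y$. The same holds on $[0,\ell)$ if $Z_1$ vanishes at $\ell$, whatever $Z_2$ does there, as one sees from $1/w$. Applied to the kernel, ordering shows that $X$ increases stochastically with $y$, with the wall values, and with the initial slope.

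All solutions below share the same noise. Let $B$ be a standard Brownian motion, let $h^m$ have wall values $\alpha=\beta=m$ and initial data $B(y)+my$, and put $Q^m(y)=h^m(t,y)-h^m(0,y)$. With $Y=X+N_L-N_0$, the weights give
$$
\langle e^{\lambda(Y-y)}\rangle^m_y=\exp[Q^{m+\lambda}(y)-Q^m(y)]. \tag{8}
$$
We also have
$$
P_y(X>z)\le P_y(Y\ge z)+P_0(X>z), \tag{9}
$$
and its mirror image under $y\to L-y$. To see this, note that paths with $N_0=0$ have $Y\ge X$. The part of $Z$ due to paths with $N_0>0$ and $X>z$ is fed by a source at the left wall, so its fraction of $Z$ is largest at $y=0$.

The proof has seven steps. The first three adapt the comparison with tilted stationary states [6,8,19] and the martingale and integration-by-parts methods of Gu and Komorowski [20], also used in Ref. [9]. Forcing paths across a strip, as in the fifth and sixth steps, was used for exclusion processes by Schmid [21].

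The first step bounds height fluctuations. Put $\mu=\max(|m|,L^{-1/2})$ and $\omega(m)=\mu t+\mu^{-2}$. We claim that for $t\ge1$,
$$
\mathbb E\,Q^m(y)=(c_0+m^2/2)\,t,\qquad \operatorname{Var}Q^m(y)\lesssim\omega(m), \tag{10}
$$
where $c_0$ does not depend on $m$.

By stationarity, $\mathbb E\,Q^m(y)=c(m)t$ for some $c(m)$. Let $W$ be an independent Brownian motion with drift $m$, and set
$$
\Phi(h)=\mathbb E_W\log\int e^{h+W}dy,\qquad \rho=\frac{e^{h+W}}{\int e^{h+W}dy}.
$$
By (a) and (b), $W$ stays stationary when $e^W$ is propagated backward in time. Hence $\Phi(h^m(t))-c(m)t$ is a martingale. By the Clark-Ocone formula, its variance grows at the rate $\Delta=\mathbb E\int\rho_1\rho_2\,dy$, where the subscripts refer to two independent copies of $W$.

Let $F_i(y)=\int_0^y\rho_i$. The increments of $h+W_i$ have mean $2m$, variance $2$ and mutual covariance $1$ per unit length. Write $d\rho_1=\rho_1\circ d(h+W_1)$, and apply Gaussian integration by parts to $\int d\rho_1$ and $\int F_2\,d\rho_1$. This gives
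$$
\mathbb E[\rho(L)-\rho(0)]=\mathbb E\int\rho_1(2m+2F_1-1)\,dy=2m,
$$
$$
\mathbb E\rho(L)-\Delta=\mathbb E\int\rho_1\big[(2m+2F_1-1)F_2-F_2(1-F_2)\big]dy=m.
$$
In the second line, the terms without $m$ cancel after integrating by parts in $y$ and exchanging the copies.

Now differentiate $c(m)t=\mathbb E\Phi(h^m(t))-\mathbb E\Phi(h^m(0))$ in $m$. The contributions of the drifts of the initial data and of $W$ cancel, since both ends of the path are distributed as $\rho$. By Duhamel's formula, the wall values contribute $\frac t2\mathbb E[\rho(L)-\rho(0)]$. Thus $c'(m)=m$, which proves the first claim.

For $\nu>0$, define
$$
G_\nu=\log\frac{\int_0^Le^{\sqrt2B-\nu y/2}dy}{\int_0^Le^{\sqrt2B-2\nu y}dy}\ge0 .
$$
The numerator is at most $(4/\nu)\exp\sup_y(\sqrt2B-\nu y/4)$, and this supremum is dominated by an exponential variable of mean $4/\nu$. Bounding the denominator by Jensen's inequality on $[0,\min(1,1/\nu)]$ gives $\|G_\nu\|_2\lesssim1+1/\nu$.

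By ordering, a path started at the left wall ends stochastically to the left of a point drawn from $\rho$. Changing the weights from $m$ to $-\nu$ therefore gives
$$
\langle e^{3\nu X/2-(m+\nu)Y}\rangle_0^m\le\exp[Q^{-\nu}(0)-Q^m(0)+G], \tag{11}
$$
with $G$ distributed as $G_\nu$. Take $\nu=\mu$ and apply Jensen's inequality, using $\mathbb E\langle Y\rangle_0=mt$ from (8) and $1/\mu\le\omega$. We obtain $\mathbb E\langle X\rangle_0\lesssim\omega(m)$ for either sign of $m$. By reflection, $\mathbb E\langle L-X\rangle_L\lesssim\omega(m)$.

To bound the variance we may assume $m\le0$. Then $\mathbb E\rho(L)\le\Psi_1(L)$, so $\Delta\lesssim\mu$. The Gaussian Poincaré inequality bounds the variance of $\Phi(h)$ minus the height at the left wall by $\mathbb E\int y\rho\,dy$. This is at most $L$, and by Jensen's inequality it is at most $2\,\mathbb EG_{|m|}/(3|m|)$. It follows that $\operatorname{Var}Q^m(0)\lesssim\omega$.

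Away from the wall, Gaussian integration by parts gives $\operatorname{Cov}(h^m(t,y),B(z))=\mathbb E\langle\min(X,z)\rangle_y$. Therefore
$$
\operatorname{Var}[Q^m(y)-Q^m(0)]=2\,\mathbb E\langle(y-X)^+\rangle_y+2\,\mathbb E\langle\min(X,y)\rangle_0 .
$$
By the mirror image of (9), the first average is at most $\mathbb E\langle(y-Y)^+\rangle_y+\mathbb E\langle L-X\rangle_L$. By (8) and Jensen's inequality,
$$
\mu\langle(y-Y)^+\rangle_y\le\log\big(1+e^{Q^{m-\mu}(y)-Q^m(y)}\big).
$$
Let $S$ be the supremum of $\operatorname{Var}Q^m(y)/\omega(m)$ over $m$ and $y$. It is finite because $\operatorname{Var}[Q^m(y)-Q^m(0)]\le4L$. Since $\omega(m-\mu)\le2\omega(m)$ and $1/\mu\le\omega^{1/2}$, the estimates above give $S\lesssim1+S^{1/2}$. This proves (10).

The second step bounds the wandering of paths. For $m=0$, $1\le t\le L^{3/2}$ and $r\ge t^{2/3}$,
$$
\Pr\Big[P_y(|X-y|>r)>6e^{-r^2/(192t)}\Big]\lesssim t^2/r^3. \tag{12}
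$$
Put $\nu=r/(12t)$. By ordering and (9),
$$
P_y^0(X>y+r)\le P_y^\nu(Y\ge y+r)+P_0^\nu(Y\ge r/4)+P_0^\nu(3X/2-2Y\ge r).
$$
Bound the first two terms by (8) with $\lambda=\nu$, and the third by (11). By (10), each resulting exponent is at most $-\nu r/8$ plus a variable of second moment $\lesssim r$. Chebyshev's inequality at the level $\nu r/16$, together with reflection, proves (12).

The third step shows that $h^m$, for $m>0$, soon becomes steeper than any solution $h$ with zero wall values. Fix $z>0$ and define
$$
\varepsilon_1(t,y)=\langle\mathbf 1_{X<z}\,e^{-mN_L}\rangle_y^m,\qquad \varepsilon_2(t,y)=P_y(X>z),
$$
where $\varepsilon_2$ refers to $h$. By ordering, $\varepsilon_1$ decreases and $\varepsilon_2$ increases with $y$.

The function $(1-\varepsilon_1)e^{h^m}$ is a solution with wall values $(m,0)$, data to the right of $z$, and a source at the right wall. The function $(1-\varepsilon_2)e^h$ has data to the left of $z$. Their ratio is therefore nondecreasing. So on any interval where $\varepsilon_1,\varepsilon_2\le\varepsilon\le1/2$, the difference $h^m-h$ is within $2\varepsilon$ of a nondecreasing function.

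When $X<z$ we have $-N_L\le z-Y$. Thus (8) gives $\varepsilon_1\le\exp[m(z-y)/2+Q^{m/2}-Q^m]$. By (10), for $t\ge1$,
$$
\Pr\big[\varepsilon_1(t,y)>e^{-m^2t/16}\big]\lesssim\frac{\omega(m)}{(m^2t)^2}\qquad\text{if } z-y\le mt/2. \tag{13}
$$

From now on, $h$ is a stationary solution with zero wall values whose initial data are independent of $B$. Define the forecast $f_t(h(0))=\mathbb E[U(t)\mid h(0)]$ and its size $a(t)=\|f_t\|_2$. The forecast has mean zero and is Lipschitz in the supremum norm, and $a(t)$ is nonincreasing. By ordering, $f_t$ increases with the increments of $h(0)$. Increasing functions of independent Gaussian increments are positively correlated [22], so $C\ge0$. The Markov property and the time reversal in (b) give
$$
C(2t;x)=-\mathbb E[f_t(B)f_t(-B)]\le a(t)^2. \tag{14}
$$

The fourth step bounds $a(t)$ for $t\le L^{3/2}$. The difficulty is that the third step fails with a small probability, whereas $U$ itself is of order one. We therefore sort the failures by the time at which they become known.

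Take $t$ larger than a suitable constant, and choose $J$ with $1\le2^{-J}t<2$. Put $t_j=(1-2^{-j})t$ for $0\le j\le J$, and $t_{J+1}=t$. For $M\in\{1,2,4,\dots\}$, set
$$
r_j=M2^{-j/6}t^{2/3},\qquad b_j=1+\sum_{i=j}^Jr_i,\qquad z=x+b_0,\qquad m=8b_0/t .
$$
Then $m$ is of order $Mt^{-1/3}$. Points outside $[0,L]$ are replaced below by the nearest wall. Let $\epsilon_j=6\exp[-2^jr_j^2/(192t)]$, and let $A_j$ be the event that one of the following occurs:

- The path of $h$ from $(t_{j+1},x+b_{j+1})$ is to the right of $x+b_j$ at time $t_j$ with probability above $\epsilon_j$.
- For $j\ge1$, the path of $h^0$ from $(t_{j+1},x-b_{j+1})$ is to the left of $x-b_j$ at time $t_j$ with probability above $\epsilon_j$.
- For $j=0$, $\varepsilon_1(t_1,x-b_1)>e^{-m^2t/32}$.

The event $A_j$ is known at time $t_{j+1}$. By (12) and (13), $\Pr(A_j)\lesssim M^{-3}2^{-3j/2}$.

At time $t_{j+1}$, each $\varepsilon_i$ is at most the path average of its values at time $t_j$. Paths of $h^m$ lie stochastically to the right of those of $h^0$. So if no $A_j$ occurs, monotonicity in $y$ shows that on $[x-1,x+1]$ at time $t$, both $\varepsilon_i$ are at most $e^{-m^2t/32}+\sum_j\epsilon_j$. This is exponentially small in $t^{1/3}$. By the third step, $U[h]\le U[h^m]+Kt^{-1/3}$ for a constant $K$.

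Since $U[h^m]\ge U[h^0]$ always, we have at time $t$
$$
U[h]-U[h^0]\le U[h^m]-U[h^0]+Kt^{-1/3}+\sum_j\mathbf 1_{A_j'}\big(U[h]-U[h^0]\big),
$$
where $A'_j$ is $A_j$ with the earlier events removed. Average this given $h(0)$. In the $j$th term, first condition at time $t_{j+1}$ and then use the Cauchy-Schwarz inequality. The result is
$$
f_t\le m+Kt^{-1/3}+\sum_j\Pr(A_j\mid h(0))^{1/2}\Lambda_j. \tag{15}
$$
Here $\Lambda_j$ is the root-mean-square, given $h(0)$, of $f_{t-t_{j+1}}(h(t_{j+1}))-f_{t-t_{j+1}}(h^0(t_{j+1}))$. It does not depend on $M$, and $\|\Lambda_j\|_2\le2a(t-t_{j+1})$ by stationarity.

Fix $\delta>0$. For each $h(0)$, choose the least $M$ such that $\Pr(A_j\mid h(0))\le\delta^22^{-j}$ for all $j$. By Markov's inequality, this choice exceeds $M$ with probability $\lesssim\delta^{-2}M^{-3}$, so its second moment is bounded. Equation (15) and its mirror image now give
$$
a(t)\le K_\delta t^{-1/3}+4\delta\sum_j2^{-j/2}a(t-t_{j+1}).
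$$
Let $S'$ be the supremum of $(1+t)^{1/3}a(t)$ over $t\le L^{3/2}$, which is finite. Since $1+t-t_{j+1}\ge2^{-j-1}t$, we get $S'\le K'_\delta+K'\delta S'$, with $K'$ independent of $\delta$. Taking $\delta$ small proves
$$
a(t)\lesssim(1+t)^{-1/3},\qquad t\le L^{3/2}. \tag{16}
$$

The fifth step treats later times. Apply (13) with $m=\kappa L^{-1/2}$, $z=L$ and $y=0$, so that $\varepsilon_2=0$. For small $\kappa$ and $t/L^{3/2}$ above a large multiple of $\kappa^{-6}$, the exceptional event $A$ has probability at most $\kappa^2$. It is independent of $h(0)$. Outside $A$,
$$
f_t(h(t))\le f_t(h^m(t))+Ke^{-m^2t/16}.
$$
By the Cameron-Martin formula, $\mathbb Ef_t(h^m(t))\le(e^{\kappa^2}-1)^{1/2}a(t)$. Subtracting $f_t(h^0(t))$ and treating $A$ as in (15) gives
$$
a(2t)\lesssim\kappa\,a(t)+e^{-\kappa^2t/(16L)},
$$
with a constant independent of $\kappa$. Choose $\kappa$ so that the coefficient of $a(t)$ is below $2^{-q-1}$, and iterate from (16). For every $q>0$,
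$$
a(t)\lesssim L^{-1/2}(L^{3/2}/t)^q,\qquad t\ge L^{3/2}. \tag{17}
$$

The sixth step shows that the nearer wall speeds up the decay once $t>d^{3/2}$. By symmetry, let $x=d$. Choose $\ell$ with $6d\le\ell\le L/2$, and let $e^{h^D}$ be the part of $e^{h^0}$ due to paths that never reach $\ell$. We claim that for all $t$ and any fixed $0<\delta<1$,
$$
-\mathbb E\,U[h^D(t)]\lesssim d^{-1/2}(d/\ell)^{1-\delta}. \tag{18}
$$

The solution on $[0,\ell]$ with wall values $(0,-v)$ and data $B$ decreases to $h^D$ as $v\to\infty$. It therefore suffices to prove (18) for that solution, uniformly in $v$. Its forecast increases with the initial increments, while the weight $\mathcal A^{-v}$ in (c) decreases. By positive correlation, the mean of $U$ is at least its stationary mean.

Gaussian integration by parts gives the stationary mean slope
$$
\bar u(y)=-v\,\mathbb E_v\Big[\mathcal A^{-1}\int_0^ye^{2B_2(\ell)-2B_2(y')}dy'\Big],
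$$
where $\mathbb E_v$ is the reweighted average. This is nonpositive and nonincreasing. Hence for $y\le2d$,
$$
|\bar u(y)|\le\big|\mathbb E_v[B_2(3d)-B_2(2d)]\big|/d .
$$
Now $\mathcal A$ exceeds its part over $[3d,\ell]$, which is independent of the increments on $[0,3d]$. The density $g$ of those increments relative to Wiener measure therefore satisfies
$$
g\le\Psi_v(\ell-3d)/\Psi_v(\ell)=1+\zeta,
$$
and $\zeta\lesssim d/\ell$ by (7). The function $1+\zeta-g$ is bounded and nonnegative, with mean $\zeta$. Hölder's inequality then bounds the mean increment by a multiple of $d^{1/2}\zeta^{1-\delta}$, which proves (18).

We next show that paths rarely stay to the left of $\ell$ for long. Consider a time interval of length $2T$, with $T=T_0\ell^{3/2}$. Let $R$ be the largest fraction of the kernel, over both endpoints, due to paths that never reach $\ell$. By ordering, the maximum occurs when both endpoints are at the left wall. The position of a wall-to-wall path at the middle time has density proportional to $e^{k_1+k_2}$. Here $k_1,k_2$ are independent solutions started from a point at the wall and run for time $T$.

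Apply the mirror image of the third step to each $k_i$, with $m=\ell^{-1/2}$, $z=0$ and $y=2\ell$. Except with probability $\lesssim1/T_0$, the sum $k_1+k_2$ is, on $[0,2\ell]$, within a constant of $H$ plus a nondecreasing function. Here $H$ is a Brownian motion with variance $2$ and drift $-2\ell^{-1/2}$. By scaling, the event
$$
\min_{[3\ell/2,\,2\ell]}H\ge\max_{[0,\ell]}H+2\sqrt\ell
$$
has a probability $2p>0$ independent of $\ell$. For large fixed $T_0$ and $d_0$, we conclude that $R\le e^{-\sqrt\ell}$ with probability at least $p$.

Suppose that $t\ge4nT$, so that $[0,t/2]$ contains $n$ disjoint such intervals. Let $A$ be the event that this bound on $R$ fails in all of them. It depends only on the noise, and $\Pr(A)\le(1-p)^n$.

Outside $A$, paths that never reach $\ell$ carry at most a fraction $e^{-\sqrt\ell}$ of $e^{h(t)}$, whatever the initial data. The remainder has zero initial data on $[0,\ell)$, so its ratio to $e^{h^D}$ is nondecreasing. Thus $U[h]\ge U[h^D]-Ke^{-\sqrt\ell}$ outside $A$. Also $U[h^D]\le U[h^0]$ always. Arguing as for (15) and using (18), the negative part of the forecast obeys $f_t^-\le\eta+\mathcal E$, where $\eta$ is deterministic and
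$$
\eta\lesssim d^{-1/2}(d/\ell)^{1-\delta},\qquad \|\mathcal E\|_2\le2(1-p)^{n/2}a(t/2).
$$

This one-sided bound is enough. Since $f_t$ has mean zero, $\mathbb Ef_t^+=\mathbb Ef_t^-\le\eta+\|\mathcal E\|_2$. By (14) and (16),
$$
C(2t;x)\le2\,\mathbb E[f_t^+(B)f_t^-(-B)]\lesssim\eta^2+d^{-1}(1-p)^{n/2}.
$$
Put $s=\min(t,L^{3/2})/d^{3/2}$, and choose $n=\lceil s^\delta\rceil$ and $\ell=d\,[s/(4nT_0)]^{2/3}$. These choices are admissible when $s$ is large, and (16) covers bounded $s$. Since $\delta$ is arbitrary, for every $\gamma<4/3$,
$$
C(t;x)\lesssim d^{-1}s^{-\gamma},\qquad t\ge d^{3/2}. \tag{19}
$$

Equation (3) now follows. For $t\le d^{3/2}$, use (14) and (16). For $d^{3/2}\le t\le L^{3/2}$, use (19) with $\gamma=\theta+2/3$. For later times, take a weighted geometric mean of (19), with slightly larger $\gamma$, and the bound from (14) and (17), with $q$ large. Integrating (3) gives the upper bound in (4).

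The seventh step is the lower bound. Let $V(t)=h(t,x+d/2)-h(t,x-d/2)$, which has variance $d$. By ordering and positive correlation, all time correlations of $U$ and $V$ are nonnegative. Gaussian integration by parts gives
$$
\mathbb E\,V(t)U(0)\ge\mathbb E\,P_{x+d/2}(X>x+1)-\mathbb E\,P_{x-d/2}(X>x-1).
$$
By (12) with $r=d/4$, this is at least $1/2$ for $1\le t\le T_1=\kappa d^{3/2}$, where $\kappa$ is a small constant.

The form $[F,G]=\int_{-\infty}^\infty e^{-|t|/T_1}\,\mathbb E\,F(t)G(0)\,dt$ is positive semidefinite, because the exponential has a positive Fourier transform. For $d_0$ large, $[V,U]\ge T_1/4$, while $[V,V]\le2T_1d$. The Cauchy-Schwarz inequality gives
$$
2\int_0^\infty C\,dt\ge[U,U]\ge\frac{[V,U]^2}{[V,V]}\ge\frac{\kappa\,d^{1/2}}{32}.
$$
Since $C(0;x)=\int\phi^2$, this completes (4).

Finally, (3) gives $\int_0^\infty t^2C\,dt\lesssim d^{3\theta/2}L^{7/2-3\theta/2}$. Dividing by the lower bound just proved gives the upper bound in (5). Equation (3) also shows that times below a small multiple of $d^{3/2}$ contribute less than half of $\int C\,dt$, which gives the lower bound in (5). The theorem is proved.

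In conclusion, the lasting inhomogeneity that Egolf and Greenside inferred from finite simulations holds at every large size in the KPZ description with $u=0$ at the walls. The integral correlation time grows as the square root of the distance to the nearest wall, all the way to the center. The extension to other wall values remains open, as does the limiting profile of $\tau_{\rm int}/L^{1/2}$. A test on the KS equation itself would need distances $d$ beyond its crossover to KPZ scaling.
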